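\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\rowP}{\rho_{\mathcal P}}
\newcommand{\rowB}{\rho_{\mathcal B}}
\newcommand{\rowH}{\overline{\rho}}
\newcommand{\cO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\lo}{lo}
\DeclareMathOperator{\up}{up}
\DeclareMathOperator{\tr}{tr}

\title{Which products of posets have periodic rowmotion?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all products of two connected posets, each with more than one element, on which birational rowmotion has finite order. They are the products of two chains, one six-element poset, and its dual. We also show that a distributive lattice on which birational rowmotion has finite order must be planar. The main tool is a local obstruction to periodicity that applies to arbitrary graded posets. A second obstruction, a trace identity, works in the piecewise-linear setting and shows that piecewise-linear rowmotion has infinite order on every product of three nontrivial chains. Finally, we show that neither periodicity nor homomesy need lift from the piecewise-linear setting to the birational one.
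\end{abstract}

\maketitle

\section{Introduction}

Rowmotion permutes the order ideals of a finite poset, so it always has finite order. Einstein and Propp~\cite{EP} lifted it to a piecewise-linear map $\rowP$ and a birational map $\rowB$, for which finite order is no longer automatic. Grinberg and Roby~\cite{GR15} proved that both lifts have order $a+b$ on a product of two chains $[a]\times[b]$, and the homomesy theorems of~\cite{EP} rest on this fact. Birational periodicity is also known for skeletal posets and certain triangles~\cite{GR16,GR15}, for minuscule posets~\cite{Oka}, and for trapezoids~\cite{JL}. Let $V$ be the three-element poset with one minimal and two maximal elements. Adenbaum~\cite{Ade} proved Hopkins's conjecture~\cite{Hop} that $\rowP$ has order $2(n+2)$ on $V\times[n]$.

Much less has been proved in the opposite direction. Grinberg and Roby list some small posets on which the order is infinite, and this is expected of most posets~\cite{DHPP}, but it has not been explained what singles out two chains. Our main result settles the question for Cartesian products.

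\begin{theo}\label{thm:main}
Let $P$ and $Q$ be connected posets with at least two elements each. Birational rowmotion on $P\times Q$ has finite order if and only if $P$ and $Q$ are both chains, or $P\times Q$ is $V\times[2]$ or its dual.
\end{theo}

Two dimensions are also forced on lattices that are not products. By a \emph{cube} in a lattice we mean a subposet isomorphic to $[2]\times[2]\times[2]$ whose covering relations are covering relations of the lattice.

\begin{theo}\label{thm:lattice}
A finite lattice on which $\rowB$ has finite order is graded and contains no cube. In particular, a distributive lattice on which $\rowB$ has finite order is planar: it is a sublattice of a product of two chains.
\end{theo}

Both theorems come from local obstructions. The simplest is the following. Write $D(x)$ and $U(x)$ for the sets of lower and upper covers of $x$, after a new least and a new greatest element have been adjoined. A pair $\{u,u'\}$ is \emph{closed below} if $D(u)=D(u')$ or if $\{u,u'\}=U(y)$ for some $y$. \emph{Closed above} is defined dually.

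\begin{theo}\label{thm:edge}
Let $y\lessdot w$ in a graded poset. Suppose that $U(u)\ne U(y)$ for some $u\in D(w)$, and that $D(z)\ne D(w)$ for some $z\in U(y)$. If $\rowB$ has finite order, then $D(w)$ is a pair closed below or $U(y)$ is a pair closed above.
\end{theo}

Roughly speaking, the middle edge of every N-shaped configuration must border a diamond. The hypothesis involves only four consecutive ranks near one edge, and nothing is assumed about the rest of the poset.

In the piecewise-linear setting we find an obstruction of a different kind. Let $P_k$ denote the $k$th rank of $P$.

\begin{theo}\label{thm:PL}
Let $P$ and $Q$ be graded posets with at least two ranks each, and let $P$ have $r$ ranks. If $\rowP$ has finite order on the order polytope of $P\times Q$, then
\begin{equation}\label{eq:trace}
2|P|=r\,\bigl(|P_1|+|P_r|\bigr).
\end{equation}
In particular, if $P$ and $Q$ have least and greatest elements, then both are chains.
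\end{theo}

Thus $\rowP$ has infinite order on $[a]\times[b]\times[c]$ whenever $a,b,c\ge2$. Since rational points are dense, its orbits on the $P$-partitions of this poset have unbounded size as the height grows.

Einstein and Propp remark that they know no way to deduce their birational theorems from the piecewise-linear ones. No general principle of this kind exists. Theorem~\ref{thm:main} and Adenbaum's theorem give:

\begin{coro}\label{cor:gap}
For $n\ge3$, rowmotion on $V\times[n]$ has finite order in the piecewise-linear setting and infinite order in the birational setting.
\end{coro}

Section~\ref{sec:homomesy} gives a similar example for homomesy. We do not classify all posets with periodic rowmotion. In particular, we leave open which planar distributive lattices occur, and whether the piecewise-linear list for products contains more than the rectangles, the posets $V\times[n]$, and their duals.

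The local obstructions are proved by counting zeros and poles. If $\rowB$ has finite order, then a suitable bounded function can be multiplied over a full period, and we show that each pole of a factor is paid for by a zero of the preceding or following factor. This is related to Halburd's method for computing degree growth from singularity patterns~\cite{Hal}. The inequalities play the part that subadditive labelings play in Galashin and Pylyavskyy's classification of Zamolodchikov periodic quivers~\cite{GP1}, although our systems are not in general cluster mutations. The invariant $W$ used below was pointed out by Berenstein (see~\cite{EP}). Its critical points, and the singularities of rowmotion, are studied in~\cite{GP2}.

The article is organized as follows. Section~\ref{sec:background} fixes notation. Section~\ref{sec:fixed} linearizes $\rowB$ at its positive fixed point and reduces everything to graded posets. Section~\ref{sec:PL} proves Theorem~\ref{thm:PL}. Section~\ref{sec:cancel} describes the singularities of $\rowB$, and Section~\ref{sec:local} uses this description to prove Theorems~\ref{thm:edge} and~\ref{thm:lattice}. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}.

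\section{Background}\label{sec:background}

\subsection{Posets}
All posets are finite. Let $\hat P=P\cup\{\hat0,\hat1\}$. The sets $D(x)$ and $U(x)$ are taken in $\hat P$, and an \emph{edge} is a covering pair of $\hat P$. We call $P$ \emph{graded with $r$ ranks} if every maximal chain of $P$ has $r$ elements; the ranks are $P_1,\dots,P_r$. Two distinct elements are \emph{twins} if they have the same lower covers and the same upper covers.

Let $K_{m,n}$ be the poset with $m$ minimal elements, each covered by all of $n$ maximal elements. Thus $V=K_{1,2}$. Let $\mathsf N$ be the poset with covers $a\lessdot c\gtrdot b\lessdot d$, and let $\mathsf M$ be obtained from it by adding an element $e\lessdot d$.

\subsection{Rowmotion}
Extend an array $f$ on $P$ by $f(\hat0)=\alpha$ and $f(\hat1)=\omega$. The piecewise-linear and birational toggles at $x$ replace $f(x)$ by
\[
\max_{u\in D(x)}f(u)+\min_{w\in U(x)}f(w)-f(x)
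\qquad\text{and}\qquad
\frac{\sum_{u\in D(x)}f(u)}{f(x)\sum_{w\in U(x)}1/f(w)}
\]
respectively. Toggling every element once, from top to bottom, gives $\rowP$ and $\rowB$. With $\alpha=0$ and $\omega=1$, the map $\rowP$ preserves the order polytope $\cO(P)$ and acts on its vertices by combinatorial rowmotion. We write $\rowH$ for $\rowP$ with $\alpha=\omega=0$.

We say that $\rowB$ has finite order if some positive power of it is the identity for all $\alpha,\omega>0$. By tropicalization, the same power of $\rowP$ is then the identity~\cite[\S7]{EP}. Replacing $P$ by its dual replaces each map by a conjugate of its inverse, so we may dualize freely.

For graded $P$ with $r$ ranks, let $N(P)$ be the least $N$ such that $\rowB^N$ merely multiplies each rank by a scalar. By~\cite{GR16}, the order of $\rowB$ is $\operatorname{lcm}(r+1,N(P))$, and $N(P)$ does not change when a new least or greatest element is adjoined. By~\cite{GR15}, the order is $5$ on $[2]\times[3]$ and $8$ on the triangle with rank sizes $3,2,1$. Deleting least and greatest elements from these posets gives $\mathsf N$ and $\mathsf M$, and adjoining a least element to $\mathsf M$ gives $V\times[2]$. Hence
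\begin{equation}\label{eq:orders}
\rowB^{15}=\mathrm{id}\text{ on }\mathsf N,\qquad
\rowB^{24}=\mathrm{id}\text{ on }\mathsf M,\qquad
\rowB^{8}=\mathrm{id}\text{ on }V\times[2].
\end{equation}

\section{The positive fixed point}\label{sec:fixed}

Every birational toggle preserves $W=\sum_{u\lessdot w}f(u)/f(w)$, the sum being over all edges. On the positive orthant, $W$ is proper and strictly convex in the variables $\log f(x)$, so it has a unique critical point. At that point put $c_{uw}=f(u)/f(w)$. Criticality says that $c$ is a flow: the edges entering $x\in P$ and the edges leaving $x$ have the same total $m_x$. So the point is fixed by every toggle.

In logarithmic coordinates, the derivative $\delta\mapsto\delta'$ of $\rowB$ at this point is given by
\[
m_x\bigl(\delta'(x)+\delta(x)\bigr)=\sum_{u\lessdot x}c_{ux}\delta(u)+\sum_{w\gtrdot x}c_{xw}\delta'(w),
\]
where $\delta$ and $\delta'$ vanish at $\hat0$ and $\hat1$. Therefore $e^{2i\theta}$ is an eigenvalue exactly when the Hermitian form
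\[
H_\theta(\delta)=2\cos\theta\sum_x m_x|\delta(x)|^2-2\operatorname{Re}\sum_{u\lessdot w}c_{uw}e^{i\theta}\,\overline{\delta(u)}\,\delta(w)
\]
is degenerate.

\begin{prop}\label{prop:graded}
If $P$ is connected and $\rowB$ has finite order, then $P$ is graded.
\end{prop}

\begin{proof}
Suppose that $\rowB^N$ is the identity and that $P$ is not graded. Call a maximal chain of $\hat P$ \emph{long} if it has the largest possible number $h$ of edges, and \emph{short} otherwise.

Write the flow $c$ as a combination of all the maximal chains, with positive weights. Then $H_\theta$ is the corresponding combination of the forms of the chains. On a chain with $\ell$ edges, substitute $\delta=e^{-ij\theta}\eta_j$ at the $j$th element. This shows that the form of the chain has least eigenvalue $2\cos\theta-2\cos(\pi/\ell)$, with eigenvector $\eta_j=\sin(\pi j/\ell)$.

So $H_\theta$ is positive definite for $0\le\theta<\pi/h$. If $H_{\pi/h}(\delta)=0$, then $\delta$ vanishes on the short chains, and on each long chain it vanishes everywhere or nowhere. As $P$ is connected, $\delta=0$. Thus $H_{\pi/h}$ is positive definite too. Put $\theta_0=\pi/h+\pi/(2Nh)$. No $\theta\in(\pi/h,\theta_0]$ satisfies $e^{2iN\theta}=1$, so $H_{\theta_0}$ is positive definite for all $\alpha,\omega$.

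Now take $\omega=1$ and let $\alpha\to0$. The product of the $c_{uw}$ along any maximal chain is $\alpha$. So each short chain has an edge with flow at most $\alpha^{1/(h-1)}$, which bounds its weight, while the total weight is at least $\alpha^{1/h}$. Let $\delta(x)=e^{-ij\theta_0}\sin(\pi j/h)$ if $x$ is the $j$th element of a long chain, and let $\delta(x)=0$ if $x$ lies on no long chain. Every long chain contributes the same negative multiple of its weight to $H_{\theta_0}(\delta)$, and the short chains are negligible. Hence $H_{\theta_0}(\delta)<0$ for small $\alpha$, a contradiction.
\end{proof}

\begin{prop}\label{prop:bipartite}
If $\rowB$ has finite order on $K_{m,n}\times K_{m',n'}$, then this poset is $[2]\times[2]$, $V\times[2]$, or the dual of $V\times[2]$.
\end{prop}

\begin{proof}
For a graded poset, multiply $\delta$ by $e^{-ik\theta}$ on rank $k$. This shows that $H_\theta$ is degenerate exactly when $2\cos\theta$ is an eigenvalue of the matrix $J$ given by $J_{xx'}=c_{xx'}/m_x$ for adjacent $x,x'\in P$. So if $\rowB$ has finite order and $\lambda\in(0,1)$ is an eigenvalue of $J$, then $\lambda^2$ is an algebraic integer with all its conjugates in $[0,4]$.

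The critical point is invariant under all automorphisms. Let $\Phi$ be the total flow through the elements of the form (maximal, minimal), and let $\Phi'$ be the total flow through those of the form (minimal, maximal). The product of the $c_{uw}$ is the same along every maximal chain, so counting edges gives
\[
\frac{\Phi^2}{m n^2m'^2n'}=\frac{\Phi'^2}{m^2n\,m'n'^2}.
\]
That is, $\Phi'/\Phi=\kappa^{-1/2}$, where $\kappa=nm'/(mn')$.

Suppose that $n\ge2$. Let $\chi\neq0$ be a function on $K_{m,n}$ that is supported on the maximal elements and has sum zero. The functions $\chi(x)g(q)$, with $g$ constant on each rank of $K_{m',n'}$, form a $J$-invariant plane. On it the eigenvalues $\pm\lambda$ satisfy
\[
\lambda^2=\frac{\Phi}{\Phi+\Phi'}=\frac1{1+\kappa^{-1/2}}\in(0,1).
\]
This number is an algebraic integer, so $\sqrt\kappa$ is irrational. Its conjugate $1/(1-\kappa^{-1/2})$ is positive, so its norm $j=\kappa/(\kappa-1)$ is an integer $j\ge2$. The conjugate equals $j(1+\sqrt{1-1/j})$, which exceeds $4$ unless $j=2$. Thus $n\ge2$ forces $\kappa=2$.

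Exchanging the factors or dualizing replaces $\kappa$ by $1/\kappa$. So $m'\ge2$ also forces $\kappa=2$, while $m\ge2$ or $n'\ge2$ forces $\kappa=1/2$. Unless all four parameters are $1$, we conclude that one of them is $2$ and the others are $1$.
\end{proof}

\section{Piecewise-linear toggling on products}\label{sec:PL}

In this section all posets are graded. We call $P$ \emph{periodic} if $\rowP$ has finite order on $\cO(P)$.

\subsection{Reduction to two layers}
A \emph{fold} is a surjection $P\to P'$ that maps each $D(x)$ and each $U(x)$ onto the corresponding set for the image of $x$. Maxima and minima ignore repetitions, so pulling back arrays along a fold commutes with $\rowP$. Hence $P'$ is periodic if $P$ is. The rank function is a fold onto a chain, identifying two twins is a fold, and a product of folds is a fold.

\begin{lemma}\label{lem:delete}
If $n\ge2$ and $P\times[n]$ is periodic, then so is $P\times[n-1]$.
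\end{lemma}

\begin{proof}
We use the description of promotion by files, as in~\cite{BSV}. Let $P$ have $r$ ranks and put $\ell=n+r$. For $x\in P_k$ and $0\le j\le \ell$ set $g_j(x)=f(x,j-r+k)$, reading $f(x,i)$ as $0$ for $i\le0$ and as $1$ for $i>n$. This identifies $\cO(P\times[n])$ with the set of sequences $0=g_0\le g_1\le\dots\le g_\ell=1$ of arrays on $P$ such that $g_j(x)\le g_{j-1}(x')$ whenever $x\lessdot x'$.

Let $T_j$ toggle all the entries of $g_j$, and let $\pi=T_{\ell-1}\circ\dots\circ T_1$. The map sending $f$ to the array $(x,i)\mapsto(\rowP^{i-1}f)(x,i)$ is a composition of toggles. Comparing recurrences shows that it conjugates $\rowP$ to $\pi$; this is the recombination of~\cite[\S6]{EP} and~\cite{Vor}.

Repeating one term of a sequence for $P\times[n-1]$ gives a sequence for $P\times[n]$. If $g_j=g_{j-1}$, the inequalities show that $g_j(x)$ can move in exactly the interval $[g_{j-1}(x),g_{j+1}(x)]$. So $T_j$ exchanges $(g,g,g')$ with $(g,g',g')$. It follows that $\pi$ moves the repetition one step to the left and acts on the shorter sequence by its own $\pi$. The only exception is a repetition at the left end, which is carried to the right end while the shorter sequence is unchanged. Thus $\pi^\ell$ acts on the shorter sequence as $\pi^{\ell-1}$.
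\end{proof}

\subsection{Two coupled copies of rowmotion}
Let $P$ have $r\ge2$ ranks. Along an orbit for $P\times[2]$, write $f(t)$ and $F(t)$ for the lower and upper layers at time $t$, and write $f_k(t)$ and $F_k(t)$ for their restrictions to $P_k$.

We first choose a \emph{background} orbit. At time $0$ let $f_k=(2k-1)d$ and $F_k=2kd$, where $d=1/(2r+1)$. This is an interior point of the order polytope, and $f_k(t)$ and $F_k(t)$ remain constant functions. Put $y_k=F_k-f_{k+1}$ for $0<k<r$, and $y_0=y_r=0$. Then
\[
y_k(t+1)+y_k(t)=\max(0,y_{k-1}(t))+\max(0,y_{k+1}(t+1)).
\]
Substitution shows that the solution has period $r+2$ and is given by
\[
y_k(t)=\begin{cases}-d&\text{if $t=0$ or $t=k+1$},\\ (r-k)d&\text{if }1\le t\le k,\\ kd&\text{if }k+2\le t\le r+1.\end{cases}
\]

Now add a small perturbation to the background. For any bounded length of time, the signs of the $y_k$ decide every comparison between the two layers. From now on $f$ and $F$ denote the perturbation. For an array $g$ on $P$, extended by zero to $\hat P$, put $(\lo g)(x)=\max_{D(x)}g$ and $(\up g)(x)=\min_{U(x)}g$. With congruences taken modulo $r+2$, we have on $P_k$
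\begin{align}
f(t+1)+f(t)&=\lo f(t)+\begin{cases}F(t+1)&\text{if $k=r$, $t\equiv-1$, or $t\equiv k$},\\ \up f(t+1)&\text{otherwise},\end{cases}\label{eq:lower}\\
F(t+1)+F(t)&=\up F(t+1)+\begin{cases}f(t)&\text{if $k=1$, $t\equiv0$, or $t\equiv k$},\\ \lo F(t)&\text{otherwise}.\end{cases}\label{eq:upper}
\end{align}
These equations are positively homogeneous, so we may regard them as equations on all of $\R^P\times\R^P$.

Let $\tau_k$ toggle rank $k$ of $P$, with $\alpha=\omega=0$. Define a map $G$ on pairs $(b,g)$ of arrays on $P$ by the following four steps.
\begin{enumerate}
\item Add $\lo g-g$ to $b$.
\item For $t=1,\dots,r$, apply $\tau_r,\tau_{r-1},\dots,\tau_t$ to both arrays. After each $\tau_r$, add $g$ to $b$ on $P_r$.
\item Add $\up g-g$ to $b$.
\item For $t=1,\dots,r$, apply $\tau_t,\tau_{t-1},\dots,\tau_1$ to both arrays. After each $\tau_1$, add $g$ to $b$ on $P_1$.
\end{enumerate}
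We call the additions \emph{kicks}. Without the kicks, both arrays would undergo $\rowH^{\,r+1}$.

\begin{lemma}\label{lem:skew}
The pair $(F(0),f(-1))$ ranges over all of $\R^P\times\R^P$, and $G$ sends it to $(F(r+2),f(r+1))$. Moreover $F(1)=\rowH f(-1)$.
\end{lemma}

\begin{proof}
Put $g(0)=f(-1)$. Equation~\eqref{eq:lower} with $t=-1$ reads
\[
f(0)=F(0)+\lo g(0)-g(0).
\]
This equation determines $g(0)$ from $f(0)$ and $F(0)$, one rank at a time, which proves the first assertion. It is also step~(1). Substituting it into~\eqref{eq:upper} with $t=0$ gives $F(1)=\rowH g(0)$.

For $1\le t\le r+1$, let $g_k(t)$ be $F_k(t)$ if $k\ge t$ and $f_k(t)$ if $k<t$. Then $g(t+1)=\rowH g(t)$ for $1\le t\le r$. For the ranks $k>t$ this is~\eqref{eq:upper}, for $k<t$ it is~\eqref{eq:lower}, and for $k=t$ it is the sum of the two equations. So $g$ undergoes the toggles in steps (2) and~(4), and it ends at $g(r+1)=f(r+1)$.

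The remaining entries make up $b$. For $0\le t<k$, equation~\eqref{eq:lower} obtains $f_k(t+1)$ from $f_k(t)$ by a toggle, followed when $k=r$ by the addition of $g_r(t+1)$. This is step~(2), and it ends with $b_k=f_k(k)$ and $g_k=g_k(k)$. Equation~\eqref{eq:upper} with $t=k$ says that $F_k(k+1)=b_k+(\up g-g)_k$, which is step~(3). For $k<t\le r+1$, equation~\eqref{eq:upper} obtains $F_k(t+1)$ from $F_k(t)$ by a toggle, followed when $k=1$ by the addition of $g_1(t)$. This is step~(4).
\end{proof}

\subsection{The trace identity}

\begin{proof}[Proof of Theorem~\ref{thm:PL}]
By folding $Q$ and applying Lemma~\ref{lem:delete}, we find that $P\times[2]$ is periodic. So $G^M$ is the identity for some $M\ge1$, by Lemma~\ref{lem:skew}. In particular $\rowH^{\,(r+1)M}$ is the identity.

Choose $g_0\in\R^P$ such that, in the course of computing $G^M$, every maximum and minimum of entries of $g$ is attained only once. This excludes finitely many preimages of hyperplanes under homeomorphisms, so it is possible. Near the ray through $g_0$ all the toggles act linearly, and their total product is the identity. The $j$th kick adds $K_jg$ to $b$, for a fixed matrix $K_j$. Let $X_j$ be the product of the linear toggles that precede this kick. The product of those that follow it is then $X_j^{-1}$.

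Apply $G^M$ to $(g_0,\varepsilon\eta)$, with $\eta$ near $g_0$ and $\varepsilon>0$ small. The first array stays within $O(\varepsilon)$ of the trajectory of $g_0$, so it is moved by the same linear maps. It ends at
\[
g_0+\varepsilon\sum_jX_j^{-1}K_jX_j\,\eta .
\]
This equals $g_0$ for an open set of $\eta$. Hence $\sum_jX_j^{-1}K_jX_j=0$, and so $\sum_j\tr K_j=0$.

The linear parts of $\lo$ and $\up$ shift the rank, so the kicks in steps (1) and~(3) have trace $-|P|$ each. Step~(2) contains $r$ kicks of trace $|P_r|$, and step~(4) contains $r$ kicks of trace $|P_1|$. This proves~\eqref{eq:trace}. If $|P_1|=|P_r|=1$, it gives $|P|=r$, so $P$ is a chain.
\end{proof}

\begin{coro}\label{cor:twins}
If $P\times Q$ is periodic, $Q$ has at least two ranks, and $P$ has $r\ge3$ ranks, then $P$ has no twins.
\end{coro}

\begin{proof}
Identifying two twins is a fold, so~\eqref{eq:trace} would hold both before and after. But the left side drops by $2$ and the right side drops by $0$ or $r$.
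\end{proof}

For $r=2$ the identity~\eqref{eq:trace} always holds. We shall need two cases of this kind.

\begin{prop}\label{prop:NM}
If $Q$ has at least two ranks, then neither $\mathsf N\times Q$ nor $\mathsf M\times Q$ is periodic.
\end{prop}

\begin{proof}
We may assume that $Q=[2]$. For $r=2$, equations \eqref{eq:lower} and~\eqref{eq:upper} are invariant under $t\mapsto t+2$. By Lemma~\ref{lem:skew}, four steps therefore apply $\rowH^{\,3}$ to $f(-1)$, to $f(1)$, and to $F(1)=\rowH f(-1)$. The background comes from $[2]\times[2]$, so it has period $4$. By~\eqref{eq:orders}, it follows that $\rowP^{20}$ (for $\mathsf N$) or $\rowP^{32}$ (for $\mathsf M$) is the identity on an open subset of the order polytope.

Newman's theorem~\cite{New} states that a homeomorphism of finite order of a connected manifold which fixes a nonempty open set pointwise is the identity. So if the product were periodic, every orbit of combinatorial rowmotion would have size dividing $20$ or $32$ respectively.

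Write $x_i$ for $(x,i)$, and describe an order ideal by its maximal elements. In $\mathsf N\times[2]$ there is an orbit of size $3$:
\[
a_1d_2\mapsto a_2c_1\mapsto b_2d_1\mapsto a_1d_2 .
\]
In $\mathsf M\times[2]$ we have
\[
a_1d_2\mapsto a_2c_1\mapsto b_2e_1\mapsto a_1d_1e_2\mapsto a_2b_2c_1\mapsto e_1c_2 .
\]
The last ideal is the mirror image of the first, so this orbit has size $10$.
\end{proof}

\section{Cancellation}\label{sec:cancel}

We return to the birational setting, with $P$ graded and $\alpha=\omega=1$. Regard the initial entries as indeterminates. For $x\in P_k$ put $f(x,2t-k)=(\rowB^tf)(x)$, and let $f(\hat0,s)=f(\hat1,s)=1$. For $s\not\equiv k\pmod 2$ the defining recurrence becomes
\begin{equation}\label{eq:toggle}
f(x,s-1)\,f(x,s+1)=L(x,s)\,R(x,s),
\end{equation}
where
\[
L(x,s)=\sum_{u\in D(x)}f(u,s),\qquad \frac1{R(x,s)}=\sum_{w\in U(x)}\frac1{f(w,s)}.
\]
A \emph{slice} consists of the entries at two consecutive times, one entry for each $x\in P$. Each time belongs to two slices. We omit the time from the notation when working in a single slice.

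One passes from a slice to the next by toggling all the ranks of one parity. So every slice is a birational system of coordinates. Up to sign, the form
\[
\Omega=\bigwedge_{x\in P}d\log f(x)
\]
is the same in all slices. Let $W_j$ be the part of $W$ that comes from the edges between ranks $j$ and $j+1$ of $\hat P$. Toggling rank $k$ exchanges $W_{k-1}$ and $W_k$. Thus each $W_j$, formed in any slice, is a Laurent polynomial in the initial slice.

By a \emph{valuation} $v$ we mean the order of vanishing along an irreducible hypersurface in the torus of the initial slice. We shall reach all our contradictions through the next lemma.

\begin{lemma}\label{lem:principle}
Let $a(s)$, for $s$ in a finite set, be rational functions taking values in $(0,1]$ on the positive orthant. Suppose that one of them takes arbitrarily small values there. Then $\sum_sv(a(s))<0$ for some valuation $v$.
\end{lemma}

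\begin{proof}
Otherwise $\prod_sa(s)$ is a Laurent polynomial that is bounded on the positive orthant. Such a polynomial is constant, since any nonzero vertex of its Newton polytope would give a direction in which it is unbounded. But the product is positive and takes arbitrarily small values.
\end{proof}

Fix a valuation $v$ and a slice. A \emph{rank sum} is a sum $\sum_{u\in S}\pm f(u)$ or $\sum_{u\in S}1/f(u)$ with $S$ contained in one rank. It \emph{cancels} if its valuation exceeds the least valuation of its terms. Its \emph{dominant set} is the set of $u$ whose terms attain that least valuation. If the sum cancels, this set has at least two elements. We say that $R(x)$ cancels if $1/R(x)$ does. An edge $u\lessdot w$ is \emph{negative} if $v(f(u))<v(f(w))$.

\begin{lemma}\label{lem:structure}
Suppose that some rank sum of the slice cancels, with dominant set $A\subseteq P_k$. Then the following statements and their duals hold.
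\begin{enumerate}
\item[(a)] Every cancelling rank sum of the slice has dominant set $A$, and its valuation exceeds that of its dominant terms by exactly $1$.
\item[(b)] A negative edge $u\lessdot w$ has $v(f(u)/f(w))=-1$. Moreover, either $u\in A$ and $L(w)$ cancels, or $w\in A$ and $R(u)$ cancels.
\item[(c)] We have $v(f(x))\ge0$ above rank $k$ and $v(f(x))\le0$ below rank $k$. We have $v(f(x))=0$ along every maximal chain that avoids $A$.
\item[(d)] If $L(w)$ cancels and $A\ne D(w)$, then every edge going up from $A$ is negative, and all elements of $A$ have the same upper covers.
\item[(e)] If some $L(w)$ cancels and some edge going down from $A$ is negative, then $A$ is a pair closed below.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\partial_x=\partial/\partial\log f(x)$. Consider functions $h$ that are either logarithms of nonzero rational functions or are among the $W_j$. Along our hypersurface, $\Omega$ is regular and nonzero, each $dW_j$ is regular, and any wedge product of such forms $dh$ has at most a simple pole. Wedging one or two of the $dh$ with the remaining forms $d\log f(x)$, we get
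\begin{equation}\label{eq:minor}
v(\partial_xh)\ge-1,\qquad v(\partial_xh\,\partial_{x'}h'-\partial_{x'}h\,\partial_xh')\ge-1 .
\end{equation}
Let the \emph{support} of $h$ be the set of $x$ with $v(\partial_xh)=-1$. If $x$ lay in the support of $h$ but not in that of $h'$, and $x'$ lay in the support of $h'$, then the minor in~\eqref{eq:minor} would have valuation $-2$. So all nonempty supports are equal. Taking $h$ to be the logarithm of a rank sum proves~(a), and shows that the common support is $A$.

Let $u\lessdot w$ be a negative edge with $u$ of rank $j$, and suppose that $w\notin A$. The quotient $L(w)/f(w)$ equals $-\partial_wW_j$, or $W_j$ if $w=\hat1$. So it has nonnegative valuation, although its term $f(u)/f(w)$ does not. Hence $L(w)$ cancels. By~(a), the term has valuation $-1$ and $u\in A$. If instead $w\in A$, then $u\notin A$ and the dual argument applies. This proves~(b). Statement~(c) follows, because edges that miss $A$ are not negative and $f(\hat0)=f(\hat1)=1$.

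Let $\gamma$ be the common valuation of the $f(u)$ for $u\in A$. In~(d), an element of $D(w)\setminus A$ lies on a maximal chain avoiding $A$, so its valuation is $0$. It is not dominant, so $\gamma<0$. By~(c), every edge going up from $A$ is then negative. By~(b), the upper end of each such edge covers all of $A$.

In~(e), both $L(w)$ and some $R(y)$ cancel. Apply~\eqref{eq:minor} to their logarithms, at two elements $u,u'\in A$. This gives $v(f(u)^2-f(u')^2)>2\gamma$. So one of the sums $f(u)\pm f(u')$ cancels, and $A=\{u,u'\}$ by~(a). Either $U(y)=A$, or else $D(u)=D(u')$ by the dual of~(d).
\end{proof}

We call a cancellation of $L(w,s)$ \emph{full} if its dominant set is $D(w)$. In that case let $\gamma$ be the common valuation of the $f(u,s)$ for $u\in D(w)$. A \emph{partner} of $s$ is a time $s'=s\pm1$ with $v(f(w,s'))>\gamma$. The cancellation is \emph{free} if no edge going down from $D(w)$ is negative in either of the two slices containing $s$. By Lemma~\ref{lem:structure}(e), a full cancellation is free unless $D(w)$ is a pair closed below.

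\begin{lemma}\label{lem:partner}
Suppose that $L(w,s)$ has a full cancellation.
\begin{enumerate}
\item[(a)] We have $\gamma\le1$, and $\gamma\le0$ if the cancellation is free.
\item[(b)] We have $v(R(w,s))\ge0$ and
\[
v(f(w,s-1))+v(f(w,s+1))=\gamma+1+v(R(w,s)).
\]
In particular, $s$ has a partner if $\gamma\le0$.
\item[(c)] If $s'$ is a partner and $y\in D(w)$, then $R(y,s')$ does not cancel, and $v(R(y,s'))\ge\gamma+1$.
\item[(d)] If $L(w,s)$ and $L(w,s+2)$ both have free full cancellations, then $s+1$ is not a partner of both.
\end{enumerate}
\end{lemma}

\begin{proof}
Part~(a) follows from parts (b) and~(c) of Lemma~\ref{lem:structure}. By part~(a) of that lemma, no rank sum outside the rank of $D(w)$ cancels in either slice containing $s$. This gives~(c), and together with~\eqref{eq:toggle} and Lemma~\ref{lem:structure}(c) it gives~(b).

For~(d), let $\gamma'$ be the valuation at time $s+2$ and take $y\in D(w)$. Freeness gives $v(L(y,s+1))\ge\gamma$. If $s+1$ is a partner of $s+2$, then $v(R(y,s+1))\ge\gamma'+1$. But by~\eqref{eq:toggle} these two valuations have sum $\gamma+\gamma'$.
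\end{proof}

\section{Local obstructions}\label{sec:local}

In each of the three proofs below we assume that $\rowB^N$ is the identity, with $N\ge2$, and define functions $a(s)$ for $s$ modulo $2N$. Each $a(s)$ is a product of fractions, each fraction being part of a rank sum divided by the whole. The hypotheses of Lemma~\ref{lem:principle} will be clear, because the entries of any one slice may be chosen freely. Given a valuation $v$, call $s$ \emph{bad} if $v(a(s))<0$. It remains in each case to prove that $\sum_sv(a(s))\ge0$.

\subsection{An edge}

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
Suppose that $D(w)$ is not a pair closed below and that $U(y)$ is not a pair closed above. Let $y$ have rank $k$. Put
\[
Y=\{u\in D(w):U(u)=U(y)\},\qquad B=\{z\in U(y):D(z)=D(w)\},
\]
and define
\[
a(s)=\begin{cases}\displaystyle\frac1{L(w,s)}\sum_{u\in D(w)\setminus Y}f(u,s)&\text{if }s\equiv k\pmod2,\\[3ex]
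\displaystyle R(y,s)\sum_{z\in U(y)\setminus B}\frac1{f(z,s)}&\text{otherwise}.\end{cases}
\]

Let $s\equiv k$ be bad. Then $L(w,s)$ cancels and $v(a(s))=-1$. Since $a(s)$ and $1-a(s)$ both have negative valuation, the dominant set meets both $Y$ and $D(w)\setminus Y$. So the cancellation is full, by Lemma~\ref{lem:structure}(d). It is also free, so $s$ has a partner $s'$.

For $z\in U(y)\setminus B$, the edge $y\lessdot z$ is not negative. Otherwise $L(z,s)$ would cancel with dominant set $D(w)\ne D(z)$, contradicting Lemma~\ref{lem:structure}(d). Hence $v(f(z,s'))\le\gamma$, and Lemma~\ref{lem:partner}(c) gives $v(a(s'))\ge1$.

By Lemma~\ref{lem:partner}(d), distinct bad times have distinct partners. The dual argument treats the bad times of the other parity. So $\sum_sv(a(s))\ge0$.
\end{proof}

\subsection{A fork}
The next obstruction applies even when the lower cover sets involved are closed pairs.

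\begin{prop}\label{prop:fork}
In a graded poset, suppose that $U(y)$ is the disjoint union of a pair $\{w_1,w_2\}$ and a nonempty set $Z$, and that:
\begin{enumerate}
\item each $w_i$ has a lower cover other than $y$, and $y$ is the only lower cover that $w_i$ shares with another element of $U(y)$;
\item each upper cover of an element of $Z$ covers $w_1$ or $w_2$;
\item at most one $z\in Z$ has $D(z)=\{y\}$.
\end{enumerate}
Then $\rowB$ has infinite order.
\end{prop}

\begin{proof}
Let $y$ have rank $k$, and define
\[
a(s)=\begin{cases}\displaystyle\Bigl(1-\frac{f(y,s)}{L(w_1,s)}\Bigr)\Bigl(1-\frac{f(y,s)}{L(w_2,s)}\Bigr)&\text{if }s\equiv k\pmod2,\\[2ex]
\displaystyle\Bigl(R(y,s)\sum_{z\in Z}\frac1{f(z,s)}\Bigr)^2&\text{otherwise}.\end{cases}
\]

Let $s\not\equiv k$ be bad. Then $v(a(s))=-2$, and $R(y,s)$ cancels with a dominant set that meets both $Z$ and $\{w_1,w_2\}$. By~(1) and the dual of Lemma~\ref{lem:structure}(d), the cancellation is full. It is free because $|U(y)|\ge3$. By the dual of Lemma~\ref{lem:partner}, the time $s$ has a partner $s'$ that it shares with no other bad time. In the slice formed by $s$ and $s'$, the edges $y\lessdot w_i$ are negative. The other edges entering $w_i$ are not, by~(1) and Lemma~\ref{lem:structure}(b). As the sums $L(w_i,s')$ do not cancel, we get $v(a(s'))\ge2$.

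Let $s\equiv k$ be bad. Then one of the sums, say $L(w_1,s)$, cancels with $y$ in its dominant set. By~(1) the cancellation is full, the sum $L(w_2,s)$ does not cancel, and no edge $y\lessdot z$ with $z\in Z$ is negative. In particular $v(a(s))\ge-1$.

We claim that, for one of the times $s'=s\pm1$,
\begin{equation}\label{eq:claim}
v(f(w_1,s'))>v(f(z,s'))\qquad\text{for all }z\in Z .
\end{equation}
Any partner of $s$ has this property. If there is no partner, then Lemma~\ref{lem:partner} gives $\gamma=1$, $v(f(w_1,s\pm1))=1$ and $v(R(w_1,s))=0$. Each $z\in Z$ with $D(z)\ne\{y\}$ lies on a maximal chain avoiding $D(w_1)$, so it has valuation $0$ at both times.

Consider the remaining element $z$, if there is one. Its upper covers have valuation $0$ at time $s$. For those that cover $w_1$, this holds because $v(R(w_1,s))=0$. Those that cover $w_2$ lie on a maximal chain avoiding $D(w_1)$. So~\eqref{eq:toggle} gives $v(f(z,s-1))+v(f(z,s+1))=1$, and one of these two nonnegative integers is $0$. This proves the claim.

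Since $R(y,s')$ does not cancel, \eqref{eq:claim} gives $v(a(s'))\ge2$. A given $s'$ is adjacent to at most two bad times, and each of them has valuation $-1$. Together with the first part of the proof, this shows that $\sum_sv(a(s))\ge0$.
\end{proof}

\subsection{A cube}

\begin{proof}[Proof of Theorem~\ref{thm:lattice}]
The lattice is graded by Proposition~\ref{prop:graded}. Suppose that it contains a cube with bottom element $y_0$, atoms $u_1,u_2,u_3$ of rank $k$, and coatoms $w_1,w_2,w_3$, where $w_i$ covers $u_j$ for $j\ne i$. We shall use the fact that two elements of a lattice share at most one upper cover and at most one lower cover. Define
\[
a(s)=\prod_{i\ne j}\frac{f(u_j,s)}{L(w_i,s)}\quad\text{if }s\equiv k\pmod2,\qquad
a(s)=\prod_{i\ne j}\frac{R(u_j,s)}{f(w_i,s)}\quad\text{otherwise}.
\]

Let $s\equiv k$ be bad. We may assume that $L(w_3,s)$ cancels with $u_1$ in its dominant set $A$. Neither $L(w_1,s)$ nor $L(w_2,s)$ cancels, since $|A|\ge2$. So no edge entering $w_1$ or $w_2$ is negative. By Lemma~\ref{lem:structure}(d), applied to the edge $u_1\lessdot w_2$, the cancellation is full.

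Chains through $u_3$ avoid $A$. Hence $y_0,u_3,w_1,w_2$ have valuation $0$ in both slices containing $s$. It follows that $\gamma\ge0$, that $L(w_1,s)$ and $L(w_2,s)$ have valuation $0$, and that $v(a(s))=2\gamma-2$. As $s$ is bad, $\gamma=0$.

A negative edge going down from $A$ would end at a common lower cover of $u_1$ and $u_2$. This could only be $y_0$, which has valuation $0$. So the cancellation is free.

Let $s'$ be a partner of $s$. None of the $R(u_j,s')$ cancels, so all six factors of $a(s')$ have nonnegative valuation. The factors $R(u_1,s')/f(w_2,s')$ and $R(u_2,s')/f(w_1,s')$ have positive valuation. Thus $v(a(s'))\ge2$.

At time $s'$, the element $w_3$ is the only coatom of the cube with nonzero valuation. So if $s'$ were also the partner of another bad time, the cancellation at that time would again occur at $w_3$. Lemma~\ref{lem:partner}(d) excludes this. The other parity is dual, so $\sum_sv(a(s))\ge0$.

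Finally, a distributive lattice is the lattice of order ideals of some poset. An antichain of size three in that poset gives a cube. If there is none, the poset is a union of two chains by Dilworth's theorem, and the lattice is a sublattice of a product of two chains.
\end{proof}

\section{The classification of products}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The posets listed have finite order, by~\cite{GR15} and~\eqref{eq:orders}. Conversely, suppose that $\rowB$ has finite order on $P\times Q$. By Proposition~\ref{prop:graded} both factors are graded, and by tropicalization the results of Section~\ref{sec:PL} apply. We assume that $P$ is not a chain, and we let $r$ be its number of ranks. Every statement below may be dualized, or applied with the factors exchanged.

\smallskip
\emph{Step 1: branchings.} Let $x\in P$ have distinct upper covers $x_1,x_2$, and let $q\lessdot q'$ in $Q$. Then at least one of the following holds:
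\begin{itemize}
\item[(i)] $x$ and $q$ are minimal, and $D(x_1)=\{x\}$;
\item[(ii)] $q'$ is maximal, $U(x)=\{x_1,x_2\}$, and $U(x_1)=U(x_2)$.
\end{itemize}
To see this, apply Theorem~\ref{thm:edge} to $y=(x,q')$ and $w=(x_1,q')$, with $u=(x_1,q)$ and $z=(x_2,q')$.

If $D(w)$ is a pair, it is $\{y,u\}$. Their only common lower cover $(x,q)$ has at least three upper covers. So the pair is closed below only if $D(y)=D(u)$, which gives~(i).

If $U(y)$ is a pair, it is $\{w,z\}$, and $q'$ is maximal. A common upper cover $(x^*,q')$ of $w$ and $z$ also covers $(x^*,q)$. So the pair is closed above only if $U(w)=U(z)$, which gives~(ii).

\smallskip
\emph{Step 2: $Q$ has two ranks.} Since $P$ is connected and is not a chain, we may dualize so that some $x\in P$ has two upper covers $x_1,x_2$. Suppose that $q_1\lessdot q_2\lessdot q_3$ in $Q$, with $q_3$ maximal. Step~1 for $q_1\lessdot q_2$ gives $D(x_1)=D(x_2)=\{x\}$, and for $q_2\lessdot q_3$ it gives $U(x)=\{x_1,x_2\}$.

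Take $y=(x,q_2)$, $w_i=(x_i,q_2)$ and $Z=\{x\}\times U(q_2)$. Conditions (1) and~(2) of Proposition~\ref{prop:fork} hold. So does condition~(3), because $Q$ has no twins by Corollary~\ref{cor:twins}. This is a contradiction.

\smallskip
\emph{Step 3: the levels of $P$.} Call the bipartite graph of covers between $P_k$ and $P_{k+1}$ the $k$th \emph{level}. Its vertices in $P_k$ are \emph{bottoms}, and those in $P_{k+1}$ are \emph{tops}.

In a component that is not a star, every vertex of degree at least $2$ has a neighbor of degree at least $2$. So alternative~(i) of Step~1, and its dual, are unavailable for that edge. It follows that the component is a path or a cycle, that all its tops have the same upper covers, and that all its bottoms have the same lower covers. We call such a component a \emph{zigzag}.

Suppose that a zigzag contains a path $a\lessdot c\gtrdot b\lessdot d\gtrdot e$ on five distinct vertices, with $b$ minimal in $P$. Suppose also that $Q$ has a minimal element $q$ such that at most one $q'$ has $D(q')=\{q\}$. Then Proposition~\ref{prop:fork} applies to $y=(b,q)$, $w_1=(c,q)$, $w_2=(d,q)$ and $Z=\{b\}\times U(q)$. So this configuration cannot occur.

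\smallskip
\emph{Step 4: $P$ has two ranks.} Suppose that $r\ge3$. Then $Q$ is a chain, by Step~2 with the factors exchanged, so $Q=[2]$. By Corollary~\ref{cor:twins}, $P$ has no twins.

Call a star with at least two leaves a \emph{claw}. If the center of a claw is a bottom, then it is minimal in $P$, since otherwise alternative~(ii) would make the leaves twins. Dually, if the center is a top, then it is maximal.

If the tops of a zigzag are not maximal, they are bottoms of a single component of the next level. That component is not a zigzag, as they would then be twins. So it is a claw with a maximal center. The dual statement holds for bottoms. Since $r\ge3$, a zigzag can therefore occur only if $r\le4$ and some level contains a claw.

No component of the first level has more bottoms than tops. Indeed, such a component cannot be a star, and otherwise it would contain the path excluded in Step~3. Hence $|P_1|\le|P_2|$, with strict inequality if the first level contains a claw. Dually $|P_r|\le|P_{r-1}|$, with strict inequality if the last level contains a claw.

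If $r\ge5$, all the other levels consist of single edges, so $|P_2|=\dots=|P_{r-1}|$. Thus for every $r\ge3$, the identity~\eqref{eq:trace} reduces to
\[
|P_1|+|P_r|=|P_2|+|P_{r-1}|.
\]
So there are no claws, and hence no zigzags. All components are single edges, and the connected poset $P$ is a chain. This is a contradiction.

\smallskip
\emph{Step 5: both factors have two ranks.} By Step~3, the Hasse diagram of each factor is a star, a path, or a cycle. Paths with four or five vertices are excluded by Proposition~\ref{prop:NM} and duality.

Suppose that one factor, say $P$, is a path or a cycle with at least six vertices. Then both $P$ and its dual contain the five-vertex path of Step~3. The element $q$ required there exists unless $Q=K_{1,n}$ with $n\ge2$, and in that case it exists in the dual of $Q$. Either way we have a contradiction.

So each factor is a star or a four-cycle, and hence has the form $K_{m,n}$. Proposition~\ref{prop:bipartite} completes the proof.
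\end{proof}

\section{A homomesy that does not lift}\label{sec:homomesy}

When orbits may be infinite, we call a statistic homomesic if its time average is the same along every orbit. In the birational setting we average logarithms.

Let $P$ have a least element $d$, covered by $a,b,c$. Let it have four maximal elements $u_{ab},u_{bc},u_{ca},u_{abc}$, each covering the elements in its subscript. We use the same letters for the entries of an array.

\begin{prop}
The statistic $S=2(u_{ab}+u_{bc}+u_{ca}-u_{abc}+d)-(a+b+c)$ is homomesic for $\rowP$ on $\cO(P)$. Its multiplicative analogue is not homomesic for $\rowB$ on the positive orthant.
\end{prop}

\begin{proof}
All orbits are bounded, in the birational case because $W$ is proper. So we may use the toggle relations to replace twice the average of each $u$, and of $d$, by the average of an expression in $a,b,c$.

In the piecewise-linear case, $S$ therefore has the same average as
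\[
2+\max(a,b)+\max(b,c)+\max(c,a)-\max(a,b,c)+\min(a,b,c)-(a+b+c),
\]
which is identically $2$.

In the birational case, take $\alpha=\omega=1$. The corresponding expression is
\[
\Theta=\frac{(a+b)(b+c)(c+a)}{(a+b+c)(ab+bc+ca)} .
\]
We have $\Theta\ge8/9$, with equality only when $a=b=c$. By symmetry, equality holds at the positive fixed point. On the other hand, $\rowB$ preserves the compact sets $\{W\le C\}$ and Lebesgue measure in logarithmic coordinates. By Birkhoff's ergodic theorem, the time average of $\log\Theta$ exceeds $\log(8/9)$ on a set of positive measure.
\end{proof}

\end{document}
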